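\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{qn}[theorem]{Question}
\newtheorem{conj}[theorem]{Conjecture}
\newcommand{\Z}{\mathbb Z}
\newcommand{\iw}{\operatorname{iw}}

\title{Reducible surgery and generators of augmentation ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gordon conjectured that a free product of $n$ non-trivial groups cannot be normally generated by fewer than $n/2$ elements. This would bound the number of summands produced by surgery on a link. We do not settle this conjecture. We show that its linearisation, in which one counts generators of the augmentation ideal as a two-sided ideal, is false. One generator suffices for any free product of finitely many finite perfect groups, and two suffice for any free product of finitely many cyclic groups of pairwise coprime orders. We also give a unitary version of the first statement.
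\end{abstract}

\maketitle

\section{Introduction}

The \emph{weight} $w(G)$ of a group $G$ is the least number of elements that normally generate it. If $Y$ is obtained by surgery on a $k$-component link in $S^3$, then the meridians normally generate $\pi_1(Y)$, so $w(\pi_1(Y))\le k$. Lower bounds on the weight of a free product therefore restrict reducible surgeries. The expected bound is the following \cite{gordon}.

\begin{conj}[Gordon]\label{conj}
A free product of $n$ non-trivial groups has weight at least $n/2$.
\end{conj}

Howie \cite{howie} proved that a free product of three non-trivial cyclic groups has weight at least $2$, using a degree argument for representations in $SO(3)$. Chen and Lodha \cite{chenLodha} proved the same bound for a free product of two non-trivial left-orderable groups. Neither result applies to free products of finite perfect groups, such as the fundamental group of a connected sum of Poincar\'e spheres.

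A natural attempt is to pass to the group ring. Let $I(G)\subset\Z G$ be the augmentation ideal, and let $\iw(G)$ be the least number of elements that generate $I(G)$ as a two-sided ideal. If $g_1,\dots,g_k$ normally generate $G$, then the elements $g_i-1$ generate $I(G)$. Thus
$$\iw(G)\le w(G).$$
This connection was considered by Monod, Ozawa and Thom \cite{mot}. They asked when a finitely generated idempotent ring without unit, such as $I(G)$ for a finitely generated perfect group $G$, is generated by one element as an ideal. They proved that it is for finite rings, and for free rings on finitely many idempotents. We give a positive answer for the augmentation ideals of a class of infinite groups.

\begin{theorem}\label{main1}
Let $G$ be a non-trivial group, and let $N$ be the normal closure of finitely many finite perfect subgroups of $G$. Then
$$\iw(G)=\max\{1,\iw(G/N)\}.$$
In particular, $\iw(G)=1$ if $G$ is a free product of finitely many finite perfect groups.
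\end{theorem}

So if $Y$ is a surgery on a knot, then the connected sum of $Y$ with any number of Poincar\'e spheres still passes the test $\iw\le 1$. Lens space summands of coprime orders are almost as hard to detect.

\begin{theorem}\label{main2}
If $G$ is generated by finitely many elements of pairwise coprime finite orders, then $\iw(G)\le 2$.
\end{theorem}

This also applies to the base orbifold group of every Seifert fibred homology sphere, whatever the number of exceptional fibres.

Howie's argument belongs to a line of topological arguments in compact groups that goes back to Gerstenhaber and Rothaus \cite{gr}. There is a similar limit to such arguments. Write $C^*(G)$ for the full group $C^*$-algebra, and $U_0(B)$ for the identity component of the unitary group of a unital $C^*$-algebra $B$.

\begin{prop}\label{unitary}
Let $G$ be normally generated by finitely many finite perfect subgroups. Then there is a product $u$ of commutators of elements of $U_0(C^*(G))$ with the following property. If $\pi$ is a unitary representation of $G$ and $\pi(u)$ is a scalar, then $\pi$ is trivial.
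\end{prop}

These results fall short of deciding Conjecture \ref{conj}, and they neither construct nor exclude any surgery. The elements we build are not group elements. What they show is that a proof of the conjecture cannot treat a relator merely as an element of the group ring, or merely as a product of commutators of unitaries.

\section{The plan, and an attempt that fails over the integers}

Suppose that $A<G$ is a finite subgroup. We look for a relation that first forces $A$ to be trivial, and then turns into a prescribed relation for the quotient of $G$ by the normal closure of $A$. Repeating this step lets one relation remove many subgroups. Nesting relations in this way by means of idempotents is in the spirit of \cite{mot}.

For a finite subgroup $H$, write $N_H=\sum_{h\in H}h$. Let $x$ have order $q$, let $r\in\Z G$, and consider the relation
\begin{equation}\label{naive}
(x-1)+N_{\langle x\rangle}\,r=0 .
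\end{equation}
Multiplying on the left by $x-1$ gives $(x-1)^2=0$. Hence $1=x^q=1+q(x-1)$, so $q(x-1)=0$. If $q$ is invertible, we get $x=1$, and then $r=0$.

Over $\Z$ this does not work. Even after setting $x=1$, the relation only says that $qr=0$, which is no condition modulo $q$. We need an element of augmentation $1$ to take the place of $N_{\langle x\rangle}$. An idempotent would do, but the integral group ring of a finite group has none other than $0$ and $1$. In the next section we use suitable zero divisors instead.

\section{Elements whose invertibility kills a perfect group}

Throughout, rings and ring homomorphisms are unital.

\begin{lemma}\label{inverse}
Let $e$ be an element of a ring that satisfies a monic polynomial with integer coefficients. If $e$ has a right inverse, then it is invertible.
\end{lemma}

\begin{proof}
Suppose that $eb=1$ and $e^n+c_1e^{n-1}+\dots+c_n=0$ with $n\ge1$. Multiplying on the right by $b^n$ gives
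$$1+c_1b+\dots+c_nb^n=0.$$
So $b$ has a right inverse. It also has the left inverse $e$. Thus $b$ is invertible, and $e=b^{-1}$.
\end{proof}

Let $A$ be a finite group. Call $(P,x)$ a \emph{coprime pair} if, for some prime $p$, the subgroup $P\le A$ is a $p$-group and the element $x\in A$ normalises $P$ and has order prime to $p$. For each coprime pair choose integers $\alpha,\beta$ with $\alpha|P|+\beta|\langle x\rangle|=1$, and put
$$e(P,x)=\alpha N_P+\beta N_{\langle x\rangle}\in\Z A .$$
This element has augmentation $1$.

\begin{lemma}\label{commute}
If $\varphi\colon\Z A\to\Lambda$ is a ring homomorphism and $\varphi(e(P,x))$ is invertible, then $\varphi(x)$ commutes with $\varphi(g)$ for all $g\in P$.
\end{lemma}

\begin{proof}
Put $z=(g-1)(x-1)$ and $z'=(x-1)(g-1)$. Clearly $zN_{\langle x\rangle}=0$ and $N_{\langle x\rangle}z'=0$. Since $x$ normalises $P$, it commutes with $N_P$. Therefore
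$$zN_P=(g-1)N_P(x-1)=0,\qquad N_Pz'=(x-1)N_P(g-1)=0 .$$
Hence $z\,e(P,x)=0$ and $e(P,x)\,z'=0$, so $\varphi(z)=\varphi(z')=0$. Finally, $z-z'=gx-xg$.
\end{proof}

We use Frobenius' normal complement theorem \cite[Theorem 7.4.5]{gorenstein}: if $N_B(P)/C_B(P)$ is a $p$-group for every $p$-subgroup $P$ of a finite group $B$, then $B$ has a normal subgroup of order prime to $p$ whose index is a power of $p$.

\begin{prop}\label{kill}
Let $A$ be a finite perfect group, and let $\varphi\colon\Z A\to\Lambda$ be a ring homomorphism that sends every $e(P,x)$ to an invertible element. Then $\varphi(a)=1$ for all $a\in A$.
\end{prop}

\begin{proof}
Let $B=\varphi(A)$, a finite perfect group of units of $\Lambda$. Suppose that a prime $p$ divides $|B|$. Let $\bar P\le B$ be a $p$-subgroup, and let $\bar x\in B$ be an element of order prime to $p$ that normalises $\bar P$. We lift these to a coprime pair in $A$.

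Let $H\le A$ be the preimage of $\bar P$, and let $P$ be a Sylow $p$-subgroup of $H$. Then $\varphi(P)=\bar P$. Every preimage of $\bar x$ lies in $N_A(H)$, and the Frattini argument gives $N_A(H)=H\,N_A(P)$. As $\varphi(H)=\varphi(P)$ and $P\le N_A(P)$, some $x\in N_A(P)$ maps to $\bar x$. Since $\bar x$ has order prime to $p$, the $p$-part of $x$ maps to $1$. We may therefore replace $x$ by its $p'$-part, and then $(P,x)$ is a coprime pair.

By Lemma \ref{commute}, $\bar x$ centralises $\bar P$. Thus $N_B(\bar P)/C_B(\bar P)$ is a $p$-group for every $p$-subgroup $\bar P$. By Frobenius' theorem, $B$ maps onto a non-trivial $p$-group. This contradicts the fact that $B$ is perfect. So $B$ is trivial.
\end{proof}

\section{Proof of Theorem \ref{main1}}

\begin{proof}
The ideal $I(G)$ is non-zero and maps onto $I(G/N)$. Hence $\iw(G)\ge\max\{1,\iw(G/N)\}$.

For the other inequality, put $k=\max\{1,\iw(G/N)\}$. We may assume that $k$ is finite. Choose $r_1,\dots,r_k\in I(G)$ whose images generate $I(G/N)$ as a two-sided ideal. If $G=N$, take $r_1=0$.

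Let $A_1,\dots,A_n$ be finite perfect subgroups with normal closure $N$. List the elements $e(P,x)$, for all coprime pairs in all the $A_i$, as $e_1,\dots,e_m$. Put
$$f=1-e_1e_2\cdots e_m(1-r_1).$$
Every $e_j$ has augmentation $1$, so $f\in I(G)$. Let
$$\Lambda=\Z G/(f,r_2,\dots,r_k).$$
It is enough to show that every element of $G$ maps to $1$ in $\Lambda$.

Each $e_j$ lies in some $\Z A_i$, which is finitely generated as an abelian group. So $e_j$ satisfies a monic polynomial with integer coefficients. In $\Lambda$ we have
$$e_1e_2\cdots e_m(1-r_1)=1 .$$
Thus $e_1$ has a right inverse, and it is invertible by Lemma \ref{inverse}. Conjugating by $e_1$ gives
$$e_2\cdots e_m(1-r_1)e_1=1,$$
so $e_2$ is invertible for the same reason. Continuing in this way, all the $e_j$ are invertible in $\Lambda$.

By Proposition \ref{kill}, every $A_i$ maps to $1$. Hence $\Lambda$ is a quotient of $\Z[G/N]$. Each $e_j$ now maps to its augmentation, which is $1$, so the relation $f=0$ reads $r_1=0$. Therefore all of $r_1,\dots,r_k$ vanish in $\Lambda$. Since their images generate $I(G/N)$, every element of $G$ maps to $1$.
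\end{proof}

\section{Generators of coprime orders and the proof of Theorem \ref{main2}}

Here we return to \eqref{naive}, and use a second relation to deal with the primes at which it fails.

\begin{proof}[Proof of Theorem \ref{main2}]
Let $x_1,\dots,x_n$ generate $G$, with pairwise coprime orders $q_1,\dots,q_n$. Put $Q=q_1\cdots q_n$. For a sequence of indices define elements of $I(G)$ recursively by
$$F(i)=x_i-1,\qquad F(i_1,\dots,i_s)=(x_{i_1}-1)+N_{\langle x_{i_1}\rangle}F(i_2,\dots,i_s).$$
Applying the argument after \eqref{naive} repeatedly gives the following.

\smallskip
\noindent$(*)$ \emph{Suppose that a ring homomorphism from $\Z G$ kills $F(i_1,\dots,i_s)$, and that $q_{i_1},\dots,q_{i_{s-1}}$ are invertible in its target. Then it sends each of $x_{i_1},\dots,x_{i_s}$ to $1$.}
\smallskip

Let $f=F(1,\dots,n)$. By $(*)$, each $x_i-1$ vanishes in the ring $(\Z G/(f))[1/Q]$. Hence there is $k\ge1$ with $Q^k(x_i-1)\in(f)$ for all $i$. The elements $x_i-1$ generate $I(G)$, so
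\begin{equation}\label{torsion}
Q^kI(G)\subset(f).
\end{equation}

For each $i$, let $f_i$ be the value of $F$ on some ordering of $1,\dots,n$ that ends with $i$. Choose integers $c_i$ with $c_i\equiv1 \pmod{q_i^k}$ and $c_i\equiv0\pmod{q_j^k}$ for $j\ne i$. Put
$$f'=\sum_i c_if_i,\qquad J=(f,f')\subset I(G).$$

Fix $i$. In the ring $\Z G/(J+q_i^k\Z G)$ we have $f_i=f'=0$, and $q_j$ is invertible for all $j\ne i$. By $(*)$, the group $G$ maps to $1$ in this ring. So every element of $I(G)$ has the form $a+q_i^kb$ with $a\in J$ and $b\in\Z G$. Taking augmentations shows that $b\in I(G)$.

Thus the abelian group $M=I(G)/J$ satisfies $M=q_i^kM$ for every $i$. It follows that $M=Q^kM$, and this is zero by \eqref{torsion}.
\end{proof}

\section{Some remarks on unitary representations}

\begin{proof}[Proof of Proposition \ref{unitary}]
Let $A_1,\dots,A_n$ be finite perfect subgroups that normally generate $G$. We use induction on $n$, taking $u=1$ when $n=0$.

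Let $\bar G$ be the quotient of $G$ by the normal closure of $A_1$. It is normally generated by the images of $A_2,\dots,A_n$, which are finite and perfect. Let $\bar u\in C^*(\bar G)$ be given by the inductive hypothesis.

The projection $p=N_{A_1}/|A_1|$ maps to $1$ in $C^*(\bar G)$. So the corner $pC^*(G)p$ maps onto $C^*(\bar G)$. Every element of $U_0(C^*(\bar G))$ is a product of elements $\exp(ih)$ with $h$ self-adjoint, and self-adjoint elements lift. Hence $\bar u$ lifts to a product $u'$ of commutators of elements of $U_0(pC^*(G)p)$. Then $u'+(1-p)$ is a product of commutators of elements of $U_0(C^*(G))$.

Since $A_1$ is perfect, $\mathbb CA_1$ is the direct sum of $\mathbb Cp$ and matrix algebras of size at least $2$. Let $v\in\mathbb CA_1$ be equal to $p$ in the first summand, and to $\operatorname{diag}(i,-i,1,\dots,1)$ in each of the others. In each matrix block, $v$ is the commutator of $\operatorname{diag}(i,1,\dots,1)$ with the matrix that exchanges the first two basis vectors. The unitary group of $\mathbb CA_1$ is connected, so $v$ is a commutator of elements of $U_0(C^*(G))$. Put
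$$u=v\,(u'+1-p)=u'+v(1-p).$$

Suppose that $\pi(u)$ is a scalar. On the range of $\pi(1-p)$ it agrees with $\pi(v)$. If this range were non-zero, it would contain a non-trivial irreducible representation of $A_1$. Then $\pi(u)$ would have both $i$ and $-i$ as eigenvalues, which is impossible. Hence $\pi(p)=1$, so $\pi$ factors through $\bar G$, and $\pi(u)$ is the image of $\bar u$. By the inductive hypothesis, $\pi$ is trivial.
\end{proof}

The element $u$ behaves like a word in several respects. It defines continuous, conjugation-equivariant maps $\operatorname{Hom}(G,U(d))\to SU(d)$ for all $d$, and these are compatible with direct sums. Proposition \ref{unitary} shows that these properties alone do not force a relator to be central in any non-trivial representation.

Our proof of Theorem \ref{main1} needs finite non-nilpotent subgroups, which the base orbifold groups of Seifert fibred homology spheres usually lack. This leaves the following.

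\begin{qn}
Let $G$ be the orbifold fundamental group of a sphere with at least five cone points, of pairwise coprime orders. Is $\iw(G)=2$?
\end{qn}

A positive answer would imply that no surgery on a knot in $S^3$ is Seifert fibred over such an orbifold.

\end{document}
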